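# Projections onto Fourier multipliers and quasi-central approximate identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which locally compact groups have the property $(\kappa)$ of Arhancet and Kriegler. A unimodular group has $(\kappa)$ if and only if it is QSIN, and then $\kappa(G)=1$. For $1<p<\infty$, these are also exactly the groups for which the decomposable norm of Fourier multipliers on $L^p(\mathrm{VN}(G))$ is the Fourier–Stieltjes norm. At $p=\infty$ the corresponding properties characterize inner amenability, for all locally compact groups.

## 1. Introduction

Let $G$ be a locally compact group with group von Neumann algebra $\mathcal M=\mathrm{VN}(G)$, Fourier algebra $A(G)$ and Fourier–Stieltjes algebra $B(G)$. Put $L^\infty=\mathcal M$. When $p<\infty$ we assume that $G$ is unimodular, and $L^p$ is the noncommutative $L^p$-space of the Plancherel trace $\tau$. We write $M_\varphi$ for the Fourier multiplier with symbol $\varphi$.

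A map $T$ on $L^p$ is *decomposable* if it is the corner $T_{12}$ of a completely positive (c.p.) block map $[y_{ab}]\mapsto[T_{ab}(y_{ab})]$, where $a,b\in\{1,2\}$. Its decomposable norm $\|T\|_{\mathrm{dec},p}$ is the infimum of $\max(\|T_{11}\|,\|T_{22}\|)$ over such block maps.

Say that $G$ has $(\kappa_p)$ if there is a bounded projection from $\mathrm{CB}(L^p)$ onto the completely bounded Fourier multipliers that preserves complete positivity. For $p=\infty$ the domain consists of the normal maps. Following [1, Definition 1.1], $G$ has $(\kappa)$ if there are such projections for $p=1$ and $p=\infty$ that are compatible. The constant $\kappa(G)$ is the infimum of the larger of their two norms. Property $(\kappa')$ asks for compatible projections for all $p$.

### Previous results

Arhancet and Kriegler [1, Sections 4 and 6] proved $\kappa(G)=1$ for discrete groups (after Haagerup), for abelian groups (after Derighetti and Arendt–Voigt), and for second countable pro-discrete groups. They proved $\kappa(G)\le 1/c$ for second countable groups that are approximable by lattices and satisfy a density condition with constant $c$. For amenable groups in this last class they deduced
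$$c\|\varphi\|_{B(G)}\le\|M_\varphi\|_{\mathrm{dec},p}\le\|\varphi\|_{B(G)}.$$

The strongest results I know are in their sequel [2]. For second countable unimodular groups it proves the following.

- Inner amenable groups have $(\kappa_\infty)$ with constant $1$, and their decomposable multipliers on $\mathcal M$ are those with symbol in $B(G)$.
- Finite-dimensional amenable groups have $(\kappa)$. The constant is $1$ in the totally disconnected case.
- Amenable groups have $(\kappa_p)$ with constant $1$ when $1<p<\infty$ and $p/p'$ is rational. Compatibility between different exponents is not obtained.
- If $\mathcal M$ is injective, then $(\kappa_\infty)$ is equivalent to amenability.

They conjecture that $G$ is inner amenable exactly when the decomposable multipliers on $\mathcal M$ are those with symbol in $B(G)$. They also suggest that $(\kappa)$ and $(\kappa_\infty)$ differ.

### New results

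Consider two conditions on a net $(f_i)$ of probability densities on $G$:

- **(I)** $\|\delta_s*f_i*\delta_{s^{-1}}-f_i\|_1\to0$, uniformly for $s$ in compact sets.
- **(S)** $\int_Vf_i\to1$ for every neighbourhood $V$ of the identity $e$.

The group is *inner amenable* if some net satisfies (I), and *QSIN* if some net satisfies both. By [11, 13], these definitions are equivalent, respectively, to the existence of a conjugation-invariant mean on $L^\infty(G)$ and of a quasi-central bounded approximate identity in $L^1(G)$. Groups with small invariant neighbourhoods are QSIN. So are all amenable groups, by a theorem of Losert and Rindler [11].

No countability assumption is made below.

**Theorem A.** *For a unimodular locally compact group $G$, the following are equivalent.*

1. *$G$ is QSIN.*
2. *$\kappa(G)=1$.*
3. *$G$ has $(\kappa)$.*
4. *$G$ has $(\kappa_p)$ for some $1<p<\infty$.*
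5. *For every $1\le p\le\infty$, the decomposable Fourier multipliers on $L^p$ are the $M_\varphi$ with $\varphi\in B(G)$, and $\|M_\varphi\|_{\mathrm{dec},p}=\|\varphi\|_{B(G)}$.*
6. *For some $1<p<\infty$, this norm identity holds for all $\varphi\in A(G)$.*

*If these conditions hold, there are compatible contractive projections, preserving complete positivity, for $p\in\{1,2,\infty\}$. If moreover $\mathcal M$ has QWEP, there is such a family for all $1\le p\le\infty$.*

In particular $(\kappa)$ and $(\kappa')$ are equivalent when $\mathcal M$ has QWEP. This answers, for such groups, a question in the introduction of [1].

**Theorem B.** *For an arbitrary locally compact group $G$, the following are equivalent.*

1. *$G$ is inner amenable.*
2. *$G$ has $(\kappa_\infty)$ with a contractive projection.*
3. *$G$ has $(\kappa_\infty)$.*
4. *The decomposable Fourier multipliers on $\mathcal M$ are the $M_\varphi$ with $\varphi\in B(G)$, and $\|M_\varphi\|_{\mathrm{dec},\infty}=\|\varphi\|_{B(G)}$.*
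5. *This norm identity holds for all $\varphi\in A(G)$.*

**Corollary C.**

(a) *Every amenable unimodular group has $(\kappa')$ with contractive projections. For all $p$, the regular norm of $M_\varphi$ on $L^p$ equals $\|\varphi\|_{B(G)}=\|M_\varphi\|_{\mathcal M\to\mathcal M}$.*

(b) *For $1<p<\infty$, a connected unimodular group has $(\kappa_p)$ if and only if it is amenable.*

(c) *The group $\mathbb T^2\rtimes\mathrm{SL}_2(\mathbb Z)$ has $(\kappa_\infty)$, but it has neither $(\kappa)$ nor $(\kappa_p)$ for any $1<p<\infty$.*

One step of the proof also gives a statement conjectured by Crann and Tanko [6].

**Corollary D.** *For any locally compact group, $A(G)$ is relatively operator $1$-biflat if and only if $G$ is QSIN.*

Two points are left open. Theorem B proves the isometric form of the conjecture in [2], but it does not show that equality of the two spaces as sets forces inner amenability. Also, as for discrete groups in [1], our projection on all of $\mathrm{CB}(L^p)$ uses QWEP when $p\notin\{1,2,\infty\}$. The equivalences in Theorem A do not use QWEP.

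The construction refines Haagerup's averaging argument and its variants in [1, 2], using Connes' joint distribution argument [5] to produce suitable projections. The converses use an argument in the spirit of Tomiyama's theorem, together with the Crann–Tanko approach to inner amenability through invariant states on $\mathcal M$.

## 2. Notation and standard facts

Let $H=L^2(G)$, with inner product linear in the first variable. Let $\lambda$ and $\rho$ be the left and right regular representations. We write $m_\varphi$ for multiplication by $\varphi$ on $H$, and $1_V$ for the projection onto $L^2(V)$. We identify $A(G)$ with $\mathcal M_*$ and put $\omega_\xi(s)=\langle\lambda_s\xi,\xi\rangle$. Let $P_1$ be the set of continuous positive definite functions $u$ with $u(e)=1$.

Put $\alpha_s(x)=\lambda_sx\lambda_s^*$, and $\alpha_g=\int g(s)\alpha_s\,ds$ for $g\in L^1(G)$. Let $\mathcal M_c$ be the unital C\*-algebra of those $x\in\mathcal M$ for which $s\mapsto\alpha_s(x)$ is norm continuous. It contains the range of every $\alpha_g$. With $u^s(t)=u(s^{-1}ts)$ we have
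$$\alpha_sM_u=M_{u^s}\alpha_s,\qquad \lim_{s\to e}\|u^s-u\|_{B(G)}=0\qquad(u\in P_1).\tag{2.1}$$
Hence $M_u(\mathcal M_c)\subset\mathcal M_c$.

For unimodular $G$ we identify $L^2$ with $H$ through $x\mapsto\hat x$, where $\hat x(t)=\tau(\lambda_t^*x)$ for $x\in L^1\cap L^2$. Right multiplication by $x\in\mathcal M$ is denoted $R_x\in\mathcal M'$. The adjoint of $T$ for the pairing $\tau(xy)$ is denoted $T^\dagger$. It has the same completely bounded norm as $T$.

We use the following facts.

**(F1)** A bounded multiplier $M_\varphi$ on $L^p$ satisfies $\|\varphi\|_\infty\le\|M_\varphi\|$ and acts as $m_\varphi$ on $L^1\cap\mathcal M$. Its adjoint has symbol $s\mapsto\varphi(s^{-1})$. It is c.p. exactly when $\varphi$ is represented by a continuous positive definite function. The symbols of completely contractive multipliers form a weak\* closed subset of $L^\infty(G)$. See [1, Section 6.1]. For $p=\infty$, the last two statements hold for all $G$ [7].

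**(F2)** Let $T$ be a normal c.p. map between semifinite von Neumann algebras such that $T^\dagger(1)$ is bounded, that is, $\tau\circ T\le c\tau$ for some $c$. By interpolation, $T$ is c.p. on $L^p$ and
$$\|T\|_{\mathrm{cb},p}\le\|T(1)\|^{1-1/p}\|T^\dagger(1)\|^{1/p}.$$
For $u\in P_1$, the map $M_u$ is unital, c.p. and trace preserving.

**(F3)** If $p\in\{1,2,\infty\}$, or if $\mathcal M$ has QWEP, then $\|T\otimes\mathrm{id}\|_{\mathrm{cb}}\le\|T\|_{\mathrm{cb}}$ on $L^p(\mathcal M\bar\otimes\mathcal M)$ for $T\in\mathrm{CB}(L^p)$. The QWEP case is Junge's theorem; see [1, Theorem 2.4] and [14, Proposition 4.2].

**(F4)** We have $\|T\|\le\|T\|_{\mathrm{dec},p}$ [1, proof of Proposition 3.10]. The unit ball of $B(G)$ is weak\* closed in $L^\infty(G)$. If $G_d$ is $G$ with the discrete topology, a continuous function in $B(G_d)$ belongs to $B(G)$ with the same norm [8].

**(F5)** (Hahn–Banach, in the Mazur–Orlicz form.) Let $\Phi$ and $L$ be additive, positively homogeneous maps from a convex cone to $\mathbb R$ and to a real vector space, respectively. If $N$ is sublinear and $\Phi\le N\circ L$, then $\Phi\le\ell\circ L$ for some linear $\ell\le N$. When $N(x)=\max\operatorname{sp}(x)$ on $\mathcal M_{sa}$, such an $\ell$ is a state.

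For a unitary representation $\pi$ and $\zeta\in H_\pi$, define $Z_\zeta:H\to L^2(G;H_\pi)$ by $Z_\zeta f(t)=f(t)\pi(t)^*\zeta$. Evaluating at $y=\lambda_s$ shows that
$$Z_{\zeta_1}^*(y\otimes1)Z_{\zeta_2}=M_{\langle\pi(\cdot)\zeta_2,\zeta_1\rangle}(y).\tag{2.2}$$
The block map with entries $Z_{\zeta_a}^*(\,\cdot\otimes1)Z_{\zeta_b}$ is c.p. With (F2), this gives the known inequality
$$\|M_\varphi\|_{\mathrm{dec},p}\le\|\varphi\|_{B(G)}.\tag{2.3}$$

If $G$ is unimodular, $u\in P_1$ and $x\in\mathcal M$, then
$$\|1_V(R_{M_u(x)}-R_x)1_V\|\to0\tag{2.4}$$
as the symmetric neighbourhood $V$ shrinks to $e$. To see this, write $u=\langle\pi(\cdot)\zeta,\zeta\rangle$. On $L^2(V)$, the isometry $Z_\zeta$ differs from $f\mapsto f\otimes\zeta$ by at most $\sup_{t\in V}\|\pi(t)\zeta-\zeta\|$. Thus (2.2) gives $\|1_V(M_u(x)-x)1_V\|\to0$. The modular conjugation $J$ commutes with $1_V$, and $R_y=Jy^*J$, so (2.4) follows.

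## 3. Construction of the projections

### 3.1. Unimodular QSIN groups

Let $G$ be unimodular and QSIN. For a nonzero projection $q\in\mathcal M$ of finite trace, put
$$\psi_q(s)=\frac{\tau(\alpha_s(q)q)}{\tau(q)}\in[0,1],\qquad h_q=\frac{|\hat q|^2}{\tau(q)}.$$
The function $h_q$ is a probability density on $G$.

**Lemma 3.1.** *There is a net of such projections $(q_i)$ for which $(h_{q_i})$ satisfies (S) and $\int_K(1-\psi_{q_i})\to0$ for every compact set $K$.*

*Proof.* Fix a compact set $K$ of positive measure and a neighbourhood $V$ of $e$. Let $g=1_K/|K|$, and choose a nonnegative $v\in P_1$ supported in $V$. The map $\Theta=\frac12(\alpha_g+M_v)$ is positive, unital and trace preserving, and
$$\frac{\tau(\Theta(q)q)}{\tau(q)}=\frac12\int g\psi_q+\frac12\int vh_q.$$
Both integrals are at most $1$. So it suffices to make the left side arbitrarily close to $1$.

If $(f_i)$ satisfies (I) and (S), then $\langle\Theta f_i^{1/2},f_i^{1/2}\rangle\to1$. The form $\operatorname{Re}\langle\Theta x,x\rangle$ on $L^2$ is the sum of its values on the real and imaginary parts of $x$. For self-adjoint $x$, positivity gives $\langle\Theta x,x\rangle\le\langle\Theta|x|,|x|\rangle$. Hence there are positive unit vectors $a\in L^2$ with $\beta=\tau(\Theta(a)a)$ arbitrarily close to $1$.

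By approximation we may take $a=\sum_{j=1}^na_jp_j$, with $a_j>0$ and orthogonal projections $p_j$ of finite trace. Put $p_0=1-\sum_{j\geq1} p_j$ and $a_0=0$. For $(j,k)\ne(0,0)$ put $\mu_{jk}=\tau(\Theta(p_j)p_k)\ge0$. For $j\ge1$, both row $j$ and column $j$ of this array sum to $\tau(p_j)$.

For $c>0$ let $q(c)=\sum_{a_j^2>c}p_j$. Then $\int_0^\infty\tau(q(c))\,dc=1$, and by Cauchy–Schwarz
$$\begin{aligned}
\int_0^\infty\big[\tau(q(c))-\tau(\Theta(q(c))q(c))\big]\,dc
&=\tfrac12\sum\mu_{jk}|a_j^2-a_k^2|\\
&\le\tfrac12\Big(\sum\mu_{jk}(a_j-a_k)^2\Big)^{1/2}\Big(\sum\mu_{jk}(a_j+a_k)^2\Big)^{1/2}\\
&=(1-\beta^2)^{1/2}.
\end{aligned}$$
So some nonzero $q=q(c)$ satisfies $\tau(\Theta(q)q)\ge\big(1-(1-\beta^2)^{1/2}\big)\tau(q)$. ∎

Write $q_s=q\lambda_sq$. For a bounded map $T$ on $L^p$, normal if $p=\infty$, define
$$\sigma_q(T)(s)=\frac{\tau\big(T(q_s)q_s^*\big)}{\tau(q)}.\tag{3.1}$$
This formula does not involve $p$. The map $s\mapsto q_s$ is weak\* continuous into $\mathcal M$ and norm continuous into $L^r$ for $r<\infty$, with $\|q_s\|_r\le\tau(q)^{1/r}$. Hence $\sigma_q(T)$ is continuous and bounded by $\|T\|$.

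**Proposition 3.2.**

(a) *If $T$ is c.p., then $\sigma_q(T)$ is positive definite. If $T$ is decomposable, then $\|\sigma_q(T)\|_{B(G)}\le\|T\|_{\mathrm{dec},p}$.*

(b) *Under the hypothesis of (F3), $\|M_{\sigma_q(T)}\|_{\mathrm{cb},p}\le\|T\|_{\mathrm{cb},p}$.*

(c) *For every bounded multiplier $M_\varphi$ on $L^p$, we have $\sigma_{q_i}(M_\varphi)\to\varphi$ weak\* in $L^\infty(G)$.*

*Proof.* (a) Let $[T_{ab}]$ be a c.p. block map. Take finitely many $s_j\in G$, $a_j\in\{1,2\}$ and $c_j\in\mathbb C$, and put $x_j=\lambda_{s_j}q$. The matrix $[T_{a_ja_k}(x_j^*x_k)]$ is positive, so
$$\tau(q)\sum_{j,k}\bar c_jc_k\,\sigma_q(T_{a_ja_k})(s_j^{-1}s_k)=\sum_{j,k}\bar c_jc_k\,\tau\big(x_jT_{a_ja_k}(x_j^*x_k)x_k^*\big)\ge0.$$
The case of a single block proves the first assertion. In general, the GNS construction gives a unitary representation $\pi$ of $G_d$ and vectors $\zeta_1,\zeta_2$ with $\sigma_q(T_{ab})=\langle\pi(\cdot)\zeta_b,\zeta_a\rangle$. Here $\|\zeta_a\|^2=\sigma_q(T_{aa})(e)\le\|T_{aa}\|$. Now apply (F4) to the continuous function $\sigma_q(T_{12})$.

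(b) Since $\sigma_q(T^\dagger)(s)=\sigma_q(T)(s^{-1})$, duality reduces us to $p\ge2$. Let $\Delta$ be the coproduct, given by $\Delta(\lambda_s)=\lambda_s\otimes\lambda_s$, and put
$$\Gamma(x)=(q\otimes1)\Delta(x)(q\otimes1).$$
This is a normal c.p. contraction. For $x\ge0$, with $u(s)=\tau(q\lambda_s)/\tau(q)$, we have
$$(\tau\otimes\tau)(\Gamma(x))=\tau(q)\tau(M_u(x))=\tau(q)\tau(x).$$
By (F2), $\|\Gamma\|_{\mathrm{cb},p}\le\tau(q)^{1/p}$ and $\|\Gamma^\dagger\|_{\mathrm{cb},p}\le\tau(q)^{1-1/p}$. Thus
$$S=\tau(q)^{-1}\,\Gamma^\dagger(T\otimes\mathrm{id})\Gamma$$
satisfies $\|S\|_{\mathrm{cb},p}\le\|T\|_{\mathrm{cb},p}$. It remains to identify $S$.

Let $N=q\mathcal Mq$, and let $T_q(x)=qT(x)q$ on $L^p(N)\subset L^2(N)$. Fix $f,g\in C_c(G)*C_c(G)$. For $b\in N$ we have $T_q^\dagger b\in L^{p'}(N)\subset L^1(N)$. Slicing in the first variable gives
$$\big(\tau(b\,\cdot)\otimes\mathrm{id}\big)(T_q\otimes\mathrm{id})\Gamma(\lambda(f))=\int f(s)\,\tau\big(bT_q(q_s)\big)\lambda_s\,ds.$$
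The function $s\mapsto f(s)T_q(q_s)$ is bounded, weakly continuous and compactly supported, with values in $L^2(N)$. It defines an element of $L^2(G;L^2(N))=L^2(N\bar\otimes\mathcal M)$ with the same slices.

This element therefore equals $(T_q\otimes\mathrm{id})\Gamma(\lambda(f))$. Indeed, after compression by $1\otimes q'$, for any projection $q'$ of finite trace, both lie in $L^2$ and have the same inner products with elementary tensors. Likewise $\Gamma(\lambda(g))$ is the function $s\mapsto g(s)q_s$. Taking the inner product of the two functions, we get
$$\tau\big(S(\lambda(f))\lambda(g)^*\big)=\int\sigma_q(T)f\bar g.$$
Hence $S=M_{\sigma_q(T)}$.

(c) By (F1),
$$\sigma_q(M_\varphi)(s)=\tau(q)^{-1}\int\varphi(t)|\widehat{q_s}(t)|^2\,dt.$$
Since $\|q_s-\lambda_sq\|_2^2=\tau(q)(1-\psi_q(s))$, it follows that
$$\Big|\sigma_q(M_\varphi)(s)-\int\varphi(t)h_q(s^{-1}t)\,dt\Big|\le2\|\varphi\|_\infty(1-\psi_q(s))^{1/2}.$$
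Take $q=q_i$ and integrate against $f\in C_c(G)$. By Lemma 3.1 the error tends to $0$, and $f*h_{q_i}\to f$ in $L^1(G)$. The net $\sigma_{q_i}(M_\varphi)$ is bounded, so (c) follows. ∎

Fix an ultrafilter refining the order filter of $(q_i)$. Let $\sigma(T)$ be the weak\* limit of $\sigma_{q_i}(T)$ along it, and put $P(T)=M_{\sigma(T)}$. By Proposition 3.2 and (F1), $P$ is a contractive projection onto the completely bounded multipliers whenever (F3) applies, and it preserves complete positivity. These projections are compatible because (3.1) uses only the restriction of $T$ to $L^1\cap\mathcal M$.

If $M_\varphi$ is decomposable on $L^p$, for any $p$, then (a), (c) and (F4) give $\varphi\in B(G)$ and $\|\varphi\|_{B(G)}\le\|M_\varphi\|_{\mathrm{dec},p}$. The reverse inequality is (2.3).

This proves that (1) implies all the other assertions of Theorem A.

### 3.2. Inner amenable groups

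Let $G$ be any inner amenable group, let $(f_i)$ satisfy (I), and put $\zeta_i=f_i^{1/2}$. For a normal completely bounded map $T$ on $\mathcal M$, define the continuous function
$$\sigma_i(T)(s)=\langle T(\lambda_s)\rho_s\zeta_i,\zeta_i\rangle.$$
Then
$$\sigma_i(T)(s^{-1}t)=\langle T(\lambda_s^*\lambda_t)\rho_t\zeta_i,\rho_s\zeta_i\rangle.$$
This identity gives Proposition 3.2(a) for $\sigma_i$, by the same proof.

Write $T=V_1^*\pi(\cdot)V_2$, where $\pi$ is a $*$-representation and $\|V_1\|\|V_2\|=\|T\|_{\mathrm{cb}}$. The kernel above becomes $\langle\pi(\lambda_t)V_2\rho_t\zeta_i,\pi(\lambda_s)V_1\rho_s\zeta_i\rangle$, a Schur multiplier of norm at most $\|T\|_{\mathrm{cb}}$. The completely bounded norm of a continuous symbol equals this Schur multiplier norm [4]. Hence $\|M_{\sigma_i(T)}\|_{\mathrm{cb}}\le\|T\|_{\mathrm{cb}}$.

Finally, $\sigma_i(M_\varphi)(s)=\varphi(s)\langle\lambda_s\rho_s\zeta_i,\zeta_i\rangle\to\varphi(s)$ uniformly on compact sets. Taking an ultrafilter limit as before shows that (1) implies all the other assertions of Theorem B.

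## 4. Invariant states

Part (a) of the next proposition is a variant of [6, Proposition 3.2], and we follow their method. Part (b) needs an additional estimate on square roots, in the spirit of the Beurling–Deny criterion and the Araki–Yamagami inequality.

**Proposition 4.1.** *Let $G$ be any locally compact group, and let $\gamma$ be a state on $\mathcal M_c$ with $\gamma\alpha_s=\gamma$ for all $s\in G$.*

(a) *$G$ is inner amenable.*

(b) *If also $\gamma M_u=\gamma$ for all $u\in P_1$, then $G$ is QSIN.*

*Proof.* For $x\in\mathcal M$, the functional $g\mapsto\gamma(\alpha_g(x))$ on $L^1(G)$ is bounded and left invariant. It therefore equals $\tilde\gamma(x)\int g$ for some scalar $\tilde\gamma(x)$. This defines a state $\tilde\gamma$ on $\mathcal M$ with $\tilde\gamma\alpha_g=\tilde\gamma$ for all probability densities $g$.

By (2.1), $\|\alpha_gM_u-M_u\alpha_g\|\to0$ as the support of $g$ shrinks to $e$. So in case (b) we also have $\tilde\gamma M_u=\tilde\gamma$.

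Day's convexity argument now gives normal states $\omega_i$ with $\|\omega_i\alpha_g-\omega_i\|\to0$ for all probability densities $g$. In case (b) they can be chosen so that also $\|\omega_iM_u-\omega_i\|\to0$ for all $u\in P_1$. Fix one $g$. For compact $K$, the set $\{g*\delta_s:s\in K\}$ is norm compact, and $\alpha_g\alpha_s=\alpha_{g*\delta_s}$. Hence $\|\omega_i\alpha_s-\omega_i\|\to0$ uniformly on $K$.

The algebra $\mathcal M$ is in standard form on $H$, and its natural cone is the closure of $\{f*Jf:f\in C_c(G)\}$. Each positive normal functional $\omega$ is implemented by a unique vector $\zeta(\omega)$ of this cone, and
$$\|\zeta(\omega)-\zeta(\omega')\|^2\le\|\omega-\omega'\|\tag{4.1}$$
by [9, Lemma 2.10]. Put $\zeta_i=\zeta(\omega_i)$. The unitary $\lambda_s\rho_s=\lambda_sJ\lambda_sJ$ preserves the cone, so $\lambda_s\rho_s\zeta_i=\zeta(\omega_i\alpha_{s^{-1}})$. By (4.1), the densities $f_i=|\zeta_i|^2$ satisfy (I). This proves (a).

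For (b) we show that $(f_i)$ satisfies (S). Fix a neighbourhood $V$ of $e$ and $\varepsilon>0$. Choose a nonnegative $\psi\in P_1$ supported in $V$, and a symmetric compact neighbourhood $V'$ on which $\psi\ge1-\varepsilon$.

*Claim.* If $\omega=\sum_{k\ge1}\omega_{\xi_k}$ is a state and every $\xi_k$ is supported in $V'$, then $\langle m_\psi\zeta(\omega),\zeta(\omega)\rangle\ge1-2\varepsilon$.

To prove this, use the standard form of $\mathcal M\bar\otimes B(\ell^2)$ on square-summable matrices over $H$, indexed by $j,k\ge0$. Its cone is the closure of the finite matrices $[\sum_lf_{jl}*Jf_{kl}]$ with $f_{jl}\in C_c(G)$.

The entrywise action $\Theta$ of $m_\psi$ is a contraction that preserves this cone. Indeed, write $\psi=\langle\pi(\cdot)\eta,\eta\rangle$ and $u_n(t)=\langle b_n,\pi(t)^*\eta\rangle$, where $(b_n)$ is an orthonormal basis of $H_\pi$. Then $\psi(s)=\sum_nu_n(t)\overline{u_n(s^{-1}t)}$, and therefore
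$$\psi\cdot(f*Jg)=\sum_n(u_nf)*J(u_ng).$$

Let $X$ be the matrix with $X_{0k}=\xi_k$ and $X_{k0}=J\xi_k$ for $k\ge1$, and all other entries zero. It is fixed by the modular conjugation, so $X=X_+-X_-$ with $X_\pm$ orthogonal vectors of the cone. The vector $|X|=X_++X_-$ implements the same functional as $X$. That functional is block diagonal, with blocks $\omega$ and another state. Thus $|X|=\zeta(\omega)\oplus Y$ with $\|Y\|=1$. Self-duality of the cone gives $\langle\Theta X_\pm,X_\mp\rangle\ge0$. Consequently
$$\langle m_\psi\zeta(\omega),\zeta(\omega)\rangle+1\ge\langle\Theta|X|,|X|\rangle\ge\langle\Theta X,X\rangle\ge2(1-\varepsilon),$$
which proves the claim.

Now let $v=\omega_\xi$ for a unit vector $\xi$ supported in $V'$. The state $\omega_iM_v$ is implemented, for the action $y\mapsto y\otimes1$, by the vector $t\mapsto\xi(t)\lambda_t^*\zeta_i$ of $L^2(V')\otimes H$. It therefore has the form required in the claim. Since $\|\omega_iM_v-\omega_i\|\to0$, inequality (4.1) yields
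$$\liminf_i\int_Vf_i\ \ge\ \liminf_i\,\langle m_\psi\zeta_i,\zeta_i\rangle\ \ge\ 1-2\varepsilon.$$
As $\varepsilon$ is arbitrary, (S) holds. ∎

## 5. Maps dominated by Fourier multipliers

For $\xi\in H$, define $W_\xi:H\to H\otimes H=L^2(G;H)$ by
$$(W_\xi\zeta)(t)=\xi(t)\lambda_t^*\zeta.$$
The variable $t$ belongs to the first tensor factor. For $X\in\mathcal M'\bar\otimes\mathcal M$ put
$$T_{\xi,X,\eta}(y)=W_\xi^*(y\otimes1)XW_\eta\qquad(y\in\mathcal M).$$
Since $W_\xi y'=(1\otimes y')W_\xi$ for $y'\in\mathcal M'$, this is a normal map from $\mathcal M$ to $\mathcal M$. Evaluating at $\lambda_s$ gives
$$T_{\xi,1,\eta}=M_{\langle\lambda(\cdot)\eta,\xi\rangle}.\tag{5.1}$$

The algebra $\mathcal M'\bar\otimes\mathcal M$ commutes with $y\otimes1$. Taking a square root therefore shows that
$$[X_{ab}]\ge0\quad\Longrightarrow\quad[T_{\xi_a,X_{ab},\xi_b}]\text{ is a c.p. block map}.\tag{5.2}$$
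In particular, for $X\ge0$ both $T_{\xi,X,\xi}$ and $\|X\|M_{\omega_\xi}-T_{\xi,X,\xi}$ are c.p. When $G$ is unimodular, all the maps $T_{\xi,X,\eta}$ thus act on every $L^p$, by (F2) and polarization.

The next lemma shows that any projection preserving complete positivity has an invariance property.

**Lemma 5.1.** *Let $Q$ be a linear map from the span of the $T_{\xi,X,\eta}$ to $B(G)$. Suppose that $Q(T_{\xi,X,\xi})$ is positive definite for $X\ge0$, and that $Q(M_\varphi)=\varphi$ for $\varphi\in A(G)$. Then $\Phi(T)=Q(T)(e)$ satisfies*
$$\Phi(T_{\lambda_s\xi,X,\lambda_s\xi})=\Phi(T_{\xi,X,\xi})\qquad(s\in G).$$

*Proof.* We may assume $0\le X\le1$. The positive definite functions $Q(T_{\xi,X,\xi})$ and $Q(T_{\xi,1-X,\xi})$ have sum $\omega_\xi$. So the first is a positive normal functional on $\mathcal M$, dominated by $\omega_\xi$. By polarization there is a linear map $\Lambda:\mathcal M\to B(H)$ with
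$$\langle\Lambda(y)\eta,\xi\rangle=\langle Q(T_{\xi,X,\eta}),y\rangle,\qquad 0\le\Lambda(y)\le y\quad\text{for }y\ge0.$$
For a projection $q\in\mathcal M$, this forces $\Lambda(q)=q\Lambda(q)q$, and similarly for $1-q$. Hence $\Lambda(1)=\Lambda(q)+\Lambda(1-q)$ commutes with $q$. It follows that $\Lambda(1)\in\mathcal M'$. Since $\Phi(T_{\xi,X,\xi})=\langle\Lambda(1)\xi,\xi\rangle$, the lemma follows. ∎

We use two special families, the second only for unimodular $G$:
$$E_{\xi,x}=T_{\xi,1\otimes x,\xi},\qquad F_{\xi,x}=T_{\xi,R_x\otimes1,\xi}\qquad(x\in\mathcal M).$$

**Lemma 5.2.** *We have $E_{\xi,x}(1)=\alpha_{|\xi|^2}(x)$ and $F_{\xi,x}^\dagger(1)=\alpha_{|\xi|^2}(x)$.*

*Proof.* The first formula is immediate from the definition. For the second, we may assume $x=w^2$ with $w\ge0$. Let $y\in\mathcal M\cap L^2$, and let $(b_n)$ be an orthonormal basis of $H=L^2$. The vector $(yR_w)^*b_n=y^*b_nw$ lies in $L^1\cap L^2$. As a function on $G$ it is
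$$k_n(t)=\langle b_n,y\lambda_tw\rangle,$$
which is bounded and continuous. Expanding along the first tensor factor gives
$$F_{\xi,x}(y^*y)=\sum_nC_n^*C_n,\qquad C_n=\int\overline{k_n(t)}\,\xi(t)\lambda_t^*\,dt.$$
By the Plancherel and Parseval formulas,
$$\tau(F_{\xi,x}(y^*y))=\sum_n\int|k_n|^2|\xi|^2=\int|\xi(t)|^2\|y\lambda_tw\|_2^2\,dt=\tau\big(y^*y\,\alpha_{|\xi|^2}(x)\big).$$
The interchange of sum and integral is valid even for an uncountable basis, because the $k_n$ are continuous and Haar measure is a Radon measure. ∎

From now on $V$ runs over the symmetric compact neighbourhoods of $e$, and $\xi_V\in C_c(G)$ is a nonnegative unit vector supported in $V$. Limits in $V$ are taken along a fixed ultrafilter for which $V$ shrinks to $e$. Note that $\alpha_{|\lambda_s\xi_V|^2}(x)\to\alpha_s(x)$ in norm for $x\in\mathcal M_c$.

## 6. Consequences of a bounded projection

We use Grothendieck's lemma: a subset of a Banach space that lies within every positive distance of some weakly compact set is relatively weakly compact. We also use the Ryll-Nardzewski theorem: a group of linear isometries has a fixed point in every nonempty invariant weakly compact convex set.

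**Lemma 6.1.** *Let $\mathcal S$ be a set of states on a unital C\*-algebra. Suppose that for each $\varepsilon>0$ there is a positive functional $\chi$ with $\omega(x)\le\varepsilon\|x\|+\chi(x)$ for all $x\ge0$ and $\omega\in\mathcal S$. Then $\mathcal S$ is relatively weakly compact.*

*Proof.* Cauchy–Schwarz gives $|\omega(x)|\le\varepsilon^{1/2}\|x\|+\chi(x^*x)^{1/2}$. By Hahn–Banach, $\omega$ lies within $\varepsilon^{1/2}$ of the set
$$\{f:|f(x)|\le\chi(x^*x)^{1/2}\text{ for all }x\}.$$
This set is a bounded linear image of the unit ball of a Hilbert space, so it is weakly compact. Apply Grothendieck's lemma. ∎

### Proof of Theorem B, (3) ⇒ (1)

Let $P$ be a projection as in $(\kappa_\infty)$, of norm $C$. Let $Q(T)$ be the symbol of $P(T)$, and put $\Phi(T)=Q(T)(e)$. For normal c.p. $T$ we have $0\le\Phi(T)\le C\|T(1)\|$. By (F5) there is a state $\omega$ on $\mathcal M$ with $\Phi(T)\le C\omega(T(1))$ for all such $T$.

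The formula $n(x)=\lim_V\Phi(E_{\xi_V,x})$ defines a state on $\mathcal M_c$. For $x\ge0$ and $s\in G$, Lemmas 5.1 and 5.2 give
$$n(x)=\lim_V\Phi(E_{\lambda_s\xi_V,x})\le C\omega(\alpha_s(x)).$$
So $n\alpha_s\le C\omega$ for every $s$. By Lemma 6.1, the orbit of $n$ is relatively weakly compact. Its closed convex hull is then weakly compact and contains an $\alpha$-invariant state. Proposition 4.1(a) finishes the proof. ∎

### Proof of Theorem A, (3) ⇒ (1) and (4) ⇒ (1)

Let $\mathcal C$ be the cone of normal c.p. maps $T$ on $\mathcal M$ with $T^\dagger(1)$ bounded. For $T\in\operatorname{span}\mathcal C$, let $Q(T)\in B(G)$ be the symbol of the projection of $T$, and put $\Phi(T)=Q(T)(e)$. Lemma 5.1 applies to $Q$. There are $C>0$ and $0<\theta<1$ such that
$$0\le\Phi(T)\le C\|T(1)\|^{1-\theta}\|T^\dagger(1)\|^\theta\qquad(T\in\mathcal C).\tag{6.1}$$
Under (4), this follows from (F1) and (F2) with $\theta=1/p$. Under (3), compatibility means that the two projections give the same symbol. Hence $\Phi(T)\le C\min(\|T(1)\|,\|T^\dagger(1)\|)$, and we may take $\theta=1/2$.

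Fix $\varepsilon>0$. By Young's inequality, the right side of (6.1) is at most $\varepsilon$ times either one of the two norms plus a constant times the other. By (F5), there are positive functionals $\chi_\varepsilon,\chi'_\varepsilon$ on $\mathcal M$ such that, for all $T\in\mathcal C$,
$$\Phi(T)\le\varepsilon\|T(1)\|+\chi_\varepsilon(T^\dagger(1)),\tag{6.2}$$
$$\Phi(T)\le\varepsilon\|T^\dagger(1)\|+\chi'_\varepsilon(T(1)).\tag{6.3}$$

Define a state on $\mathcal M_c$ by $n(x)=\lim_V\Phi(F_{\xi_V,x})$. Let $x\ge0$. For a unit vector $\xi$, both $F_{\xi,x}(1)$ and $F^\dagger_{\xi,x}(1)$ have norm at most $\|x\|$. Apply (6.2) to $F_{\lambda_s^*\xi_V,\alpha_s(x)}$. Lemmas 5.1 and 5.2 give
$$n(\alpha_s(x))\le\varepsilon\|x\|+\chi_\varepsilon(x)\qquad(s\in G).$$

Next, $F_{\xi_V,x}(1)=W_{\xi_V}^*(1_VR_x1_V\otimes1)W_{\xi_V}$. So (2.4) gives $\|F_{\xi_V,M_u(x)}(1)-F_{\xi_V,x}(1)\|\to0$. By (6.3),
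$$n(M_u(x))\le\varepsilon\|x\|+\lim_V\chi'_\varepsilon(F_{\xi_V,x}(1))\qquad(u\in P_1).$$
The last term is a positive functional of $x$ that does not depend on $u$. By Lemma 6.1, both $\{n\alpha_s:s\in G\}$ and $\{nM_u:u\in P_1\}$ are relatively weakly compact.

Let $\mathcal Y$ be the space of those $f\in\mathcal M_c^*$ for which $\{fM_u:u\in P_1\}$ is relatively weakly compact. It is norm closed by Grothendieck's lemma and $\alpha$-invariant by (2.1). It thus contains the closed convex hull of $\{n\alpha_s\}$. By Ryll-Nardzewski, it contains an $\alpha$-invariant state $\gamma$.

The closure $L$ of $\{\gamma M_u:u\in P_1\}$ is a weakly compact convex set of states. It is invariant under the commuting maps $M_u$, and also under $\alpha$ by (2.1). By the Markov–Kakutani theorem, the set $L_0\subset L$ of common fixed points of the $M_u$ is nonempty. The set $L_0$ is again weakly compact, convex and $\alpha$-invariant. A second application of Ryll-Nardzewski gives a state fixed by all $\alpha_s$ and all $M_u$. By Proposition 4.1(b), $G$ is QSIN. ∎

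## 7. Consequences of the norm identity

Let $1<p\le\infty$, and assume that $\|M_\varphi\|_{\mathrm{dec},p}=\|\varphi\|_{B(G)}$ for all $\varphi\in A(G)$. We show that $G$ is inner amenable, and that it is QSIN if $p<\infty$. These are the remaining implications, (5) ⇒ (1) in Theorem B and (6) ⇒ (1) in Theorem A.

Fix a finite symmetric set $D\subset G$ containing $e$. For small $\delta>0$, the unitary
$$U=\exp\Big(i\delta\sum_{s\in D}\lambda_s\Big)=\sum_{s\in G}c_s\lambda_s$$
has absolutely summable coefficients, with $c_s\ne0$ for all $s\in D$.

**Step 1: a norm inequality.** Take finitely many $\xi_j\in H$ and positive invertible $x_j\in\mathcal M$. For $z\in\mathbb C$ put
$$S(z)=\sum_jE_{\xi_j,x_j^z},\qquad S'(z)=\sum_jE_{U^*\xi_j,x_j^{-z}}.$$
Put $r=\infty$ if $p=\infty$, and $r=2$ otherwise. We claim that
$$2\sum_j\|\xi_j\|^2\le\|S(1)\|_{r\to r}+\|S'(1)\|_{r\to r}.\tag{7.1}$$

Normalize so that $\sum\|\xi_j\|^2=1$. The element $\varphi=\sum_j\langle\lambda(\cdot)U^*\xi_j,\xi_j\rangle$ of $A(G)$ takes the value $1$ at $U$, so its norm is at least $1$. By (5.1) and (5.2), for $\theta\in\mathbb R$ and $c>0$, the multiplier $M_\varphi$ is the corner of a c.p. block map with diagonal entries $cS(\theta)$ and $c^{-1}S'(\theta)$. Optimizing in $c$ and using the hypothesis, we obtain
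$$1\le\|S(\theta)\|_{p\to p}\,\|S'(\theta)\|_{p\to p}.\tag{7.2}$$
For $p\in\{2,\infty\}$, taking $\theta=1$ gives (7.1).

For other $p$ we interpolate. By (5.2), $S(z)$ is the corner of a c.p. block map with both diagonal entries equal to $S(\operatorname{Re}z)$. So by (F4), on every $L^p$-space the norm of $S(z)$ is at most that of $S(\operatorname{Re}z)$. The map $S(0)$ is contractive on $L^1$ and on $L^\infty$. With $\theta=2\min(1/p,1/p')$, Stein's interpolation theorem gives
$$\|S(\theta)\|_{p\to p}\le\|S(1)\|_{2\to2}^\theta,$$
and likewise for $S'$. Now (7.2) gives $1\le\|S(1)\|_{2\to2}\|S'(1)\|_{2\to2}$, and (7.1) follows.

**Step 2: two states.** We claim that there are states $\omega,\omega'$ on $\mathcal M$ such that
$$2\|\xi\|^2\le\omega\big(\alpha_{|\xi|^2}(x)\big)+\omega'\big(\alpha_{|U^*\xi|^2}(x^{-1})\big)\tag{7.3}$$
for all $\xi\in H$ and all positive invertible $x\in\mathcal M$. When $r=2$, we claim in addition that $\omega M_u=\omega$ for all $u\in P_1$.

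If $r=\infty$, the norm of a c.p. map is the norm of its value at $1$. So (7.3) follows from (7.1), (F5) and Lemma 5.2.

If $r=2$, then (7.1) and (F5) give functionals $\Psi,\Psi'$ on $B(H)$, of norm at most $1$, with
$$2\|\xi\|^2\le\operatorname{Re}\Psi(E_{\xi,x})+\operatorname{Re}\Psi'(E_{U^*\xi,x^{-1}}).$$
Taking $x=1$ shows that $\Psi(m_{\omega_\xi})=\Psi'(m_{\omega_\xi})=1$ for every unit vector $\xi$. For $\xi=\xi_V$, the operator $m_{\omega_\xi}$ is a positive contraction supported in $V^2$. A contractive functional that takes the value $1$ on a positive contraction is a state. Hence $\Psi$ and $\Psi'$ are states, and both take the value $1$ on every $1_V$.

Put $\omega(x)=\Psi(R_x)$ and $\omega'(x)=\Psi'(R_x)$. By (2.4), $\omega M_u=\omega$ for all $u\in P_1$.

Let $\xi\in C_c(G)$. From the definition,
$$E_{\xi,x}(\lambda_s)=\int\overline{\xi(st)}\,\xi(t)\,\lambda_s\alpha_t(x)\,dt.$$
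So $E_{\xi,x}$ acts on $H$ as $\int\xi(t)R_{\alpha_t(x)}m_{\bar\xi(\cdot\,t)}\,dt$. Therefore
$$\big\|(E_{\xi,x}-R_{\alpha_{|\xi|^2}(x)})1_V\big\|\le\|x\|\,\|\xi\|_1\sup_{s\in V,\,t\in G}|\xi(st)-\xi(t)|\to0.$$
It follows that $\Psi(E_{\xi,x})=\omega(\alpha_{|\xi|^2}(x))$. By continuity this holds for all $\xi\in H$. The same holds for $\Psi'$ and $\omega'$, which proves (7.3).

**Step 3: invariance.** Let $y\in\mathcal M_c$ be self-adjoint, and take $x=\exp(ay)$ with $a\in\mathbb R$ in (7.3). Equality holds at $a=0$, so the derivative of the right side vanishes there. With the bounded continuous functions $d(t)=\omega(\alpha_t(y))$ and $d'(t)=\omega'(\alpha_t(y))$, this says
$$\langle m_d\xi,\xi\rangle=\langle m_{d'}U^*\xi,U^*\xi\rangle\qquad(\xi\in H).$$
Hence $m_dU=Um_{d'}$. Apply both sides to $\xi_V$, take the inner product with $\lambda_t\xi_V$, and let $V$ shrink. Since $\sum|c_s|<\infty$, the limit is
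$$c_td(t)=c_td'(e).$$
So $d$ is constant on $D$. As $e\in D$, we get $\omega\alpha_t=\omega$ on $\mathcal M_c$ for all $t\in D$.

Let $D$ increase, and take a weak\* cluster point of the resulting states on $\mathcal M_c$. It is $\alpha$-invariant. If $p<\infty$, it is also fixed by every $M_u$ with $u\in P_1$. Proposition 4.1 completes the proofs of Theorems A and B. ∎

## 8. Proofs of the corollaries

*Corollary C.* (a) An amenable group is QSIN [11], and its von Neumann algebra is injective, hence has QWEP. So Theorem A applies. The regular and decomposable norms agree by [1, Theorem 3.24]. For amenable groups the multiplier norm on $\mathcal M$ is the $B(G)$-norm [7, Corollary 1.8].

(b) A connected inner amenable group is amenable [10]. Combine this with Theorem A and part (a).

(c) The subgroup $\mathbb T^2$ is compact, open and normal. So the group is unimodular and inner amenable, and it has $(\kappa_\infty)$.

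Suppose that a net $(f_i)$ satisfied (I) and (S). The restrictions of $f_i^{1/2}$ to $\mathbb T^2$ would have norms tending to $1$, would be almost invariant under $\mathrm{SL}_2(\mathbb Z)$, and would be asymptotically orthogonal to the constants. Their Fourier transforms would give almost invariant unit vectors in $\ell^2(\mathbb Z^2\setminus\{0\})$. This is impossible, because the stabilizers of nonzero vectors are amenable and $\mathrm{SL}_2(\mathbb Z)$ is not. So the group is not QSIN, and Theorem A applies. ∎

*Corollary D.* If $G$ is QSIN, then $A(G)$ is relatively $1$-biflat by [3, 12]. Conversely, the first part of the proof of [6, Theorem 4.1] shows that relative $1$-biflatness yields a conjugation-invariant state $\gamma$ on $\mathcal M$ with $\gamma M_v=\gamma$ for all $v\in P_1\cap A(G)$. Fix one such $v$. For $u\in P_1$ we have $vu\in P_1\cap A(G)$, so $\gamma M_u=\gamma M_{vu}=\gamma$. By Proposition 4.1(b), $G$ is QSIN. ∎
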